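\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE LIMIT THEOREMS FOR\\ DIFFUSION-LIMITED AGGREGATION ON A TREE}

\bigskip
Summary
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
A cluster grows on the regular $d$-ary tree by absorbing one boundary vertex at a time, a vertex of generation $n$ having weight $\alpha^{-n}$. Barlow, Pemantle and Perkins proved that for $\alpha<1$ the height of the cluster obeys a strong law with positive speed and a central limit theorem. We give a short proof of their theorem, entirely in discrete time. An explicit Lyapunov function shows that the total weight of the boundary grows exponentially. This one estimate is enough to cut the growth into independent blocks whose lengths have exponential tails. The argument also applies to depth-weighted recursive trees with exponential weights.

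\bigskip
\noindent AMS Subject Classifications: Primary 60K35; Secondary 60F05, 60F15, 60K05.

\smallskip
\noindent Key Words: diffusion-limited aggregation, trees, Lyapunov function, regeneration.

\section{Introduction}

Fix an integer $d\ge2$ and a number $\alpha>0$, and put $\beta=1/\alpha$. Let $\BB$ be the regular $d$-ary tree, with root $0$, and write $|x|$ for the generation of a vertex $x$. If $A$ is a finite subtree containing the root, its boundary $\partial A$ is the set of vertices outside $A$ whose parent is in $A$. Starting from $A_0=\{0\}$, we set $A_{n+1}=A_n\cup\{D_{n+1}\}$, where
\begin{equation}\label{rule}
\PP(D_{n+1}=x\mid A_0,\dots,A_n)=\frac{\beta^{|x|}}{Z_n}\quad (x\in\partial A_n),
\qquad Z_n=\sum_{x\in\partial A_n}\beta^{|x|}.
\end{equation}
We call $\beta^{|x|}$ the weight of $x$, and $h(A_n)=\max\{|x|:x\in A_n\}$ the height of the cluster. The purpose of this paper is to give a short, self-contained proof of the main theorem of Barlow, Pemantle and Perkins (1997), a paper referred to below as BPP.

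\begin{theorem}[Strong Law and CLT]\label{main}
For every $d\ge 2$ and $0<\alpha<1$ there are $\mu_0=\mu_0(\alpha,d)\in(0,1)$ and $\sigma^2=\sigma^2(\alpha,d)\in(0,\infty)$ for which, as $n\to\infty$,

\smallskip
{\rm(a)}\quad $n^{-1}h(A_n)\to\mu_0$ almost surely;

\smallskip
{\rm(b)}\quad $n^{-1/2}\bigl(h(A_n)-n\mu_0\bigr)$ converges in law to $N(0,\sigma^2)$.
\end{theorem}

The model is an analogue on the tree of the diffusion-limited aggregation (DLA) of Witten and Sander (1981). For $\alpha\ge1$ it is related to search trees and data compression, and the height is of order $\log n$; for the binary tree see Pittel (1984) and Devroye (1986) when $\alpha=1$, and Aldous and Shields (1988) when $\alpha>1$. Linear growth for $\alpha<1$ was observed in simulations by Vannimenus, Nickel and Hakim (1984).

The proof in BPP is the only one we know of. It embeds the chain in first-passage percolation and splits the final cluster into a backbone and finite side clusters. Moment bounds for the side clusters are obtained from a series of stochastic monotonicity lemmas. The rescaled passage times along the backbone are shown to form an exponentially mixing Markov chain, and a central limit theorem for mixing sequences is applied. Finally a regeneration structure is built in order to return to the height. More recently, Lichev, Linker, Lodewijks and Mitsche (2026) proved a linear lower bound for the height in the related model of depth-weighted trees, by an analysis of the profile in continuous time. They left the strong law for that model as a conjecture.

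Our proof needs no continuous time, backbone, monotonicity or mixing. It has two steps. The first shows that $\EE(1/Z_n)$ decays exponentially, by means of an explicit supersolution of the equation
\begin{equation}\label{riccati}
H'(t)+H(t)=H(\beta t)^d
\end{equation}
whose value at $0$ exceeds $1$. The second turns this estimate into a regeneration structure. The link is that $Z_n$ can grow exponentially only if, at a positive fraction of the steps, the vertex added carried a fixed share of the total weight. Each such vertex has a chance of being an ancestor of all later ones.

Several of the ideas have earlier sources. Equation \eqref{riccati} is the differential form of equation (4.1) of BPP, where it describes the explosion time; see also Athreya (1985). For $d=2$ it is the $\alpha$-Riccati equation, studied for general initial values by Dascaliuc, Thomann and Waymire (2019) and Dascaliuc, Pham, Thomann and Waymire (2024). They represent solutions through products over the particles of a branching process, in the manner of McKean (1975), and our Lyapunov function is the integral of a product of this kind. A decomposition of the cluster into independent blocks appears in Section 7 of BPP, where it rests on the earlier sections of that paper. We find regeneration times by repeated trials, as in Kesten (1977) and Sznitman and Zerner (1999), and we remove the influence of the past by extra randomization, as in Athreya and Ney (1978), Nummelin (1978) and Comets and Zeitouni (2004). What we believe to be new is the supersolution, the bound on $\EE(1/Z_n)$ that it gives, and the passage from this bound alone to regeneration.

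Section 2 contains the bound on the total weight and Section 3 the decomposition into blocks. Theorem \ref{main} is deduced in Section 4. In Section 5 we carry the proof over to depth-weighted trees.

From now on $0<\alpha<1$, so that $\beta>1$. Vertices are finite words in $\{1,\dots,d\}$, the root being the empty word, and $x\oplus y$ is the concatenation of $x$ and $y$. Adding a vertex to the cluster replaces it in the boundary by its $d$ children, so
\begin{equation}\label{step}
Z_0=d\beta,\qquad Z_n=Z_{n-1}+(d\beta-1)\beta^{|D_n|},\qquad \#\partial A_n\ge n .
\end{equation}
The letters $c$ and $C$ stand for positive constants which do not depend on $n$ and may change from line to line.

\section{A Bound for the Total Weight}

The following is the key estimate.

\begin{theorem}\label{weight}
There is a $z>1$ such that $\sum_{n\ge0}z^n\,\EE(1/Z_n)<\infty$.
\end{theorem}

We first construct the supersolution.

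\begin{lemma}\label{super}
There is a continuous function $g:[0,\infty)\to(0,\infty)$, with $g(0)>1$ and exponential decay at infinity, which is continuously differentiable except at one point $t_0$ and satisfies
\begin{equation}\label{ineq}
\frac{g(\beta t)^d}{g(t)}\le 1+\frac{g'(t)}{g(t)}\qquad (t>0,\ t\ne t_0).
\end{equation}
\end{lemma}

\begin{proof}
For $b>0$ let $\psi(t)=\frac14te^{-b/t}$, with $\psi(0)=0$. Writing $r=b/t$, we have
\[
\psi'(t)=\tfrac14(1+r)e^{-r},\qquad
\frac{\psi'(t)}{\psi(\beta t)}=\frac{\alpha}{b}\,r(1+r)e^{-(1-\alpha)r}.
\]
Thus $\psi'(t)$ increases with $t$ from $0$ to $\frac14$. Since $\alpha<1$, the function $r(1+r)e^{-(1-\alpha)r}$ is bounded on $(0,\infty)$, and we may fix $b$ so large that $\psi(\beta t)\ge4\psi'(t)$ for all $t>0$. Set
\[
t_0=\frac1{4d},\qquad \delta=\psi'(t_0),\qquad
g(t)=\exp\bigl(\delta t_0+\delta\min(t,t_0)-\psi(t)\bigr).
\]
Then $g(0)>1$ and $-\psi\le\log g\le\delta/(2d)-\psi$. In particular $g$ decays exponentially, and, because $d\ge2$ and $\psi$ is increasing,
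\[
g(\beta t)^d/g(t)\le\exp\bigl(\delta/2-d\psi(\beta t)+\psi(t)\bigr)\le \exp\bigl(\delta/2-\psi(\beta t)\bigr).
\]
Let $u=\psi'(t)$. As $\delta$ and $u$ lie in $(0,\frac14)$,
\begin{equation}\label{chain}
\exp\bigl(\delta/2-\psi(\beta t)\bigr)\le e^{\delta/2}e^{-4u}\le(1+\delta)(1-2u)\le1+\delta-2u\le 1+\frac{g'(t)}{g(t)} .
\end{equation}
To check the last inequality, note that its right side is $1+\delta-u$ if $t<t_0$, while if $t>t_0$ it is $1-u$ and $u\ge\delta$.
\end{proof}

\noindent{\bf Notation.} Let $z=g(0)$. For a finite subtree $A$ containing the root, put
\[
G_A(t)=\prod_{x\in\partial A}g(\beta^{|x|}t),\qquad \Phi(A)=\int_0^\infty G_A(t)\,dt\in(0,\infty).
\]

\begin{proof}[Proof of Theorem \ref{weight}]
Adding $x\in\partial A$ to $A$ replaces the factor $g(\beta^{|x|}t)$ in $G_A(t)$ by $g(\beta^{|x|+1}t)^d$. Hence, by \eqref{ineq}, for all but finitely many $t$,
\[
G_A'(t)=G_A(t)\sum_{x\in\partial A}\beta^{|x|}\,\frac{g'(\beta^{|x|}t)}{g(\beta^{|x|}t)}
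\ \ge\ \sum_{x\in\partial A}\beta^{|x|}\bigl(G_{A\cup\{x\}}(t)-G_A(t)\bigr).
\]
The function $G_A$ is continuous, equals $z^{\#\partial A}$ at $0$ and tends to $0$ at infinity. Integrating over $(0,\infty)$ therefore gives
\[
-z^{\#\partial A}\ \ge\ \sum_{x\in\partial A}\beta^{|x|}\bigl(\Phi(A\cup\{x\})-\Phi(A)\bigr).
\]
Take $A=A_n$, divide by $Z_n$, and use \eqref{rule} and \eqref{step} to obtain
\[
z^n\,\EE(1/Z_n)\le\EE\,\Phi(A_n)-\EE\,\Phi(A_{n+1}).
\]
The right side telescopes, so the series is at most $\Phi(A_0)$.
\end{proof}

\begin{remark}
The choice of $\Phi$ has a simple motivation, which the proof does not use. Run the growth in continuous time, adding each boundary vertex at a rate equal to its weight. The probability $H(t)$ that a single vertex of weight $1$ has caused no explosion by time $t$ solves \eqref{riccati}, with $H(0)=1$. If $g$ is replaced by $H$, then $\Phi(A)$ is the mean time to explosion from $A$, and the calculation above gives only $\sum\EE(1/Z_n)<\infty$. Raising the initial value above $1$ gains a constant factor for each vertex of the boundary.
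\end{remark}

\section{A Decomposition of the Growth into Independent Blocks}

A {\it block} of length $m\ge1$ is a possible value $w=(x_1,\dots,x_m)$ of $(D_1,\dots,D_m)$. Note that $1\le|x_i|\le i$. If $w'=(x_1',x_2',\dots)$ is a finite or infinite sequence of vertices, define
\[
w*w'=(x_1,\dots,x_m,\ x_m\oplus x_1',\ x_m\oplus x_2',\dots).
\]
In words, we grow $w$, and then grow $w'$ using the last vertex of $w$ as the root. This operation is associative. Let $e_1,e_2$ be the first two children of the root, and write $D=(D_1,D_2,\dots)$.

\begin{theorem}\label{blocks}
There are independent random blocks $B_0,B_1,B_2,\dots$, identically distributed from $B_1$ onwards, such that

\smallskip
{\rm(a)}\quad $D$ has the same law as $B_0*B_1*B_2*\cdots$;

\smallskip
{\rm(b)}\quad the lengths of $B_0$ and $B_1$ have exponentially decaying tails;

\smallskip
{\rm(c)}\quad $\PP(B_1=(e_1))>0$ and $\PP(B_1=(e_1,e_2))>0$.
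\end{theorem}

We shall look for a time $s$ after which only descendants of $D_s$ are added. Seen from the subtree at $D_s$, the rest of the boundary is a fixed competing weight which must never be chosen. This suggests the following killed version of the chain.

\medskip
\noindent{\bf Notation.} Let $\lambda\ge0$. Under $\PP_\lambda$, a process which is alive at time $n$ adds $x\in\partial A_n$ with probability $\beta^{|x|}/(Z_n+\lambda)$. With the remaining probability $\lambda/(Z_n+\lambda)$ it is killed, and we set $\zeta=n+1$. If it is never killed, $\zeta=\infty$. Thus $\PP_0=\PP$, and for any function $\varphi\ge0$ of $(A_0,\dots,A_n)$,
\begin{equation}\label{compare}
\EE_\lambda(\varphi;\ \zeta>n)=\EE\Bigl(\varphi\prod_{k=0}^{n-1}(1+\lambda/Z_k)^{-1}\Bigr)\le\EE\,\varphi .
\end{equation}
With $z$ as in Theorem \ref{weight}, fix $K>0$ so large that
\begin{equation}\label{K}
1+d\beta/K<z\qquad\text{and}\qquad 2d\beta^2+K\le K\beta .
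\end{equation}

\begin{lemma}\label{killed}
We have $\PP_K(\zeta=\infty)>0$, and there is a $\rho>1$ with $\theta:=\EE_K(\rho^{\zeta};\ \zeta<\infty)<1$.
\end{lemma}

\begin{proof}
By Theorem \ref{weight}, $\sum 1/Z_k<\infty$ almost surely under $\PP$. So \eqref{compare} gives
\[
\PP_K(\zeta=\infty)=\EE\prod_{k\ge0}(1+K/Z_k)^{-1}>0 .
\]
It also gives $\PP_K(\zeta=n+1)\le K\,\EE(1/Z_n)$, whence $\EE_K(z^\zeta;\ \zeta<\infty)<\infty$. By dominated convergence, $\EE_K(\rho^\zeta;\ \zeta<\infty)\to\PP_K(\zeta<\infty)<1$ as $\rho\downarrow1$.
\end{proof}

We now work under $\PP_\lambda$, where $\lambda$ is either $0$ or $K$. Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of the process, and let $\FF_n$ be generated by the process and these variables up to time $n$. Call a time $s$ {\it good} if $1\le s<\zeta$ and
\[
Z_{s-1}+\lambda\le K\beta^{|D_s|}.
\]

A {\it trial} started at a good time $s$ is defined as follows. Let $v=D_s$, and for $n\ge s$ let $Y_n$ be the total weight of the descendants of $v$ in $\partial A_n$. The trial is running at time $s$. If it is running at time $n$, then it is still running at time $n+1$ provided that $\zeta>n+1$, that $D_{n+1}$ is a descendant of $v$, and that
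\begin{equation}\label{coin}
U_{n+1}\le\frac{Z_n+\lambda}{Y_n+K\beta^{|v|}} .
\end{equation}
Otherwise it {\it fails} at time $n+1$. Its duration, the number of times at which it was running, is then $n+1-s$.

We start a trial at every good time at which no earlier trial is running. (In particular, a trial may start at the time when the previous one fails.) The event that a trial starts at $s$ belongs to $\FF_s$. Let $\tau$ be the starting time of the trial that never fails, with $\tau=\infty$ if there is none. Clearly $\tau<\infty$ implies $\zeta=\infty$.

\begin{lemma}\label{trial}
Given $\FF_s$, on the event that a trial starts at $s$, the process
\[
A'_m=\{x: D_s\oplus x\in A_{s+m}\},\qquad m\ge0,
\]
killed when that trial fails, has law $\PP_K$.
\end{lemma}

\begin{proof}
We have $A_0'=\{0\}$. Suppose the trial is running at time $n=s+m$, and let $v=D_s$. Only descendants of $v$ have been added since time $s$, so $Z_n-Y_n=Z_s-Y_s\le Z_{s-1}$. Since $s$ is good, the right side of \eqref{coin} is at most $1$. Therefore, given $\FF_n$, for $x\in\partial A_m'$ the probability that $D_{n+1}=v\oplus x$ and the trial continues is
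\[
\frac{\beta^{|v|+|x|}}{Z_n+\lambda}\cdot\frac{Z_n+\lambda}{Y_n+K\beta^{|v|}}
=\frac{\beta^{|x|}}{\beta^{-|v|}Y_n+K}.
\]
As $\beta^{-|v|}Y_n$ is the total weight of $\partial A_m'$, these are the transition probabilities of $\PP_K$.
\end{proof}

\begin{lemma}\label{tail}
For $\lambda\in\{0,K\}$ and all $n\ge 1$, $\ \PP_\lambda(\tau\ge n,\ \zeta>n)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $N$ be the number of trials that fail, $L_1,L_2,\dots$ their durations, and $S=L_1+\dots+L_N$. Conditioning at the successive starting times and using Lemmas \ref{trial} and \ref{killed}, we get
\[
\EE_\lambda\bigl(\rho^{L_1+\dots+L_k};\ N\ge k\bigr)\le\theta^k .
\]
Hence $N<\infty$ almost surely, and $\EE_\lambda\,\rho^S\le\sum_{k\ge0}\theta^k<\infty$.

Suppose $\tau\ge n$ and $\zeta>n$. At each good time before $n$ some trial is running, and that trial fails because it started before $\tau$. So at most $S+1$ of the times $1,\dots,n$ are good. By \eqref{step}, the ratio
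\[
\frac{Z_m+\lambda}{Z_{m-1}+\lambda}=1+(d\beta-1)\frac{\beta^{|D_m|}}{Z_{m-1}+\lambda}
\]
is always at most $d\beta$, and is at most $1+d\beta/K$ if $m$ is not good. It follows that
\[
Z_n\le C\,(d\beta)^{S}(1+d\beta/K)^n .
\]
By \eqref{K} we can choose $\varepsilon>0$ with $\gamma:=(d\beta)^\varepsilon(1+d\beta/K)<z$. Then \eqref{compare} and Markov's inequality give
\begin{align*}
\PP_\lambda(\tau\ge n,\ \zeta>n)&\le\PP_\lambda(S>\varepsilon n)+\PP(Z_n\le C\gamma^n)\\
&\le C\rho^{-\varepsilon n}+C\gamma^n\,\EE(1/Z_n).
\end{align*}
The last term is at most $C(\gamma/z)^n$ by Theorem \ref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $Q_\lambda=\PP_\lambda(\,\cdot\mid\zeta=\infty)$, so that $Q_0=\PP$. By Lemma \ref{tail}, under $Q_\lambda$ the time $\tau$ is almost surely finite and has an exponentially decaying tail. On $\{\tau<\infty\}$ we can write $D=B*D'$ with $B=(D_1,\dots,D_\tau)$.

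For a block $w$ of length $s$, let $\Omega_w\in\FF_s$ be the event that $\zeta>s$, that $(D_1,\dots,D_s)=w$, and that a trial starts at $s$. The event $\{\tau<\infty,\ B=w\}$ occurs exactly when $\Omega_w$ occurs and this trial never fails. So, by Lemma \ref{trial}, for any measurable set $\Gamma$ of sequences,
\begin{equation}\label{factor}
Q_\lambda(B=w,\ D'\in\Gamma)
=\frac{\PP_\lambda(\Omega_w)\,\PP_K(\zeta=\infty)}{\PP_\lambda(\zeta=\infty)}\;Q_K(D\in\Gamma).
\end{equation}
Thus under $Q_\lambda$ the block $B$ is independent of $D'$, and $D'$ has the law of $D$ under $Q_K$.

Take independent blocks $B_j$, where $B_0$ has the law of $B$ under $Q_0$ and the others have the law of $B$ under $Q_K$. Then (b) holds. Apply \eqref{factor} once with $\lambda=0$ and then $k$ times with $\lambda=K$. This shows that under $\PP$ the sequence $D$ has the law of $B_0*\cdots*B_k*D''$ for some sequence $D''$. The first $k$ terms of the latter do not involve $D''$, and $k$ is arbitrary, so (a) follows.

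For (c), take $\lambda=K$. By \eqref{factor}, $\PP(B_1=w)=\PP_K(\Omega_w)$. Both $Z_0$ and $Z_1$ are at most $2d\beta^2$, so by \eqref{K} each of the times $1$ and $2$ is good if a child of the root is added at that time. If $D_1=e_1$, a trial therefore starts at time $1$. If also $D_2=e_2$, this trial fails at time $2$ and another starts at once. Hence $\PP_K(\Omega_w)>0$ for $w=(e_1)$ and for $w=(e_1,e_2)$.
\end{proof}

\section{Limit Theorems}

Besides the strong law of large numbers we need only Anscombe's theorem (Anscombe (1952), R\'enyi (1957)), in the following form. {\it Let $X_1,X_2,\dots$ be i.i.d.\ with mean $0$ and variance $\EE X_1^2\in(0,\infty)$, and let $k(n)$ be nonnegative integer-valued random variables with $k(n)/n\to a\in(0,\infty)$ in probability, where $a$ is a constant. Then $n^{-1/2}\sum_{j=1}^{k(n)}X_j$ converges in law to $N(0,a\,\EE X_1^2)$.} No independence between $k(n)$ and the $X_j$ is required.

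\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{blocks} we may take $D=B_0*B_1*\cdots$. Let $\xi_j$ be the length of $B_j$ and $\eta_j$ the generation of its last vertex, so that $1\le\eta_j\le\xi_j$. Define
\[
\mu_0=\frac{\EE\,\eta_1}{\EE\,\xi_1},\qquad X_j=\eta_j-\mu_0\xi_j,\qquad
\sigma^2=\frac{\EE X_1^2}{\EE\,\xi_1}.
\]
All the moments are finite by Theorem \ref{blocks}(b), and $\EE X_1=0$. By Theorem \ref{blocks}(c), the pair $(\xi_1,\eta_1)$ takes each of the values $(2,1)$ and $(1,1)$ with positive probability. The first value shows that $0<\mu_0<1$. The second then shows that $\PP(X_1\ne0)>0$, so $\sigma^2>0$.

Let $T_k=\xi_0+\dots+\xi_k$ and $R_k=\eta_0+\dots+\eta_k$, so that $|D_{T_k}|=R_k$, and put $R_{-1}=0$. Let $M_n=\max_{j\le n}\xi_j$. By Theorem \ref{blocks}(b) and the Borel--Cantelli lemma, $M_n=O(\log n)$ almost surely. For $n\ge T_0$ define $k=k(n)<n$ by $T_k\le n<T_{k+1}$, and set $k(n)=0$ for smaller $n$. A vertex of $D$ coming from the block $B_j$ has generation at most $R_{j-1}+\xi_j$, and only blocks with $j\le k+1$ contribute to $A_n$. Hence, for $n\ge T_0$,
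\[
0\le h(A_n)-R_k\le M_n,\qquad 0\le n-T_k\le M_n .
\]
Since $R_k-\mu_0T_k=X_0+\dots+X_k$, we conclude that
\begin{equation}\label{approx}
h(A_n)-n\mu_0=\sum_{j=1}^{k(n)}X_j+O(\log n)\quad\text{a.s.}
\end{equation}
The strong law for the $\xi_j$ gives $k(n)/n\to1/\EE\,\xi_1$ almost surely. Now (a) follows from \eqref{approx} and the strong law for the $X_j$, and (b) follows from \eqref{approx} and Anscombe's theorem.
\end{proof}

\begin{remark}
Corollary 6.5 of BPP also treats $\ell(n)=\min\{|D_m|:m>n\}$, the lowest generation that is still to receive a vertex. Every vertex added after time $T_k$ descends from $D_{T_k}$, so $R_k<\ell(n)\le|D_{n+1}|\le R_k+M_n$ for $k=k(n)$ and $n\ge T_0$. Thus \eqref{approx}, and with it Theorem \ref{main}, holds with $\ell(n)$ in place of $h(A_n)$.
\end{remark}

\section{Concluding Remarks}

The longer argument of BPP gives information beyond Theorem \ref{main} that ours does not. It describes the side clusters along the backbone, expresses $\mu_0$ through their stationary law, and bounds $\mu_0$ from below as $\alpha\uparrow1$.

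On the other hand, the present proof transfers readily to the depth-weighted trees of Leckey, Mitsche and Wormald (2020). These start from a single root, and at each step an existing vertex $u$, chosen with probability proportional to $f(|u|)$, receives a new child. Lichev, Linker, Lodewijks and Mitsche (2026) conjecture that the height divided by $n$ converges almost surely to a constant in $(0,1)$ whenever $f(k+1)/f(k)$ has a limit in $(1,\infty)$. We obtain the purely exponential case, together with a central limit theorem. We do not treat the general case.

\begin{theorem}
If $f(k)=\beta^k$ with $\beta>1$, the height of the depth-weighted tree satisfies {\rm(a)} and {\rm(b)} of Theorem \ref{main}, for some $\mu_0\in(0,1)$ and $\sigma^2\in(0,\infty)$ depending on $\beta$.
\end{theorem}

\begin{proof}
Regard the tree as a set $A$ of words in $\{1,2,\dots\}$, with children numbered in order of birth. Let $\partial A$ consist of the first absent child of each vertex of $A$. Then \eqref{rule} describes the growth. An added vertex is now replaced in the boundary by its next sibling and its first child, so \eqref{step} becomes
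\[
Z_0=\beta,\qquad Z_n=Z_{n-1}+\beta^{|D_n|+1},\qquad\#\partial A_n=n+1 .
\]
Choose $g$ and $K$ as before, with $d=2$. In the proof of Theorem \ref{weight} we now have $G_{A\cup\{x\}}(t)=G_A(t)\,g(\beta^{|x|+1}t)$, so in place of \eqref{ineq} we need $g(\beta t)\le1+g'(t)/g(t)$. This follows from \eqref{chain}, because $g(\beta t)\le\exp(\delta/2-\psi(\beta t))$. In Sections 3 and 4 the rule for updating the weights enters only through the bounds
\[
Z_s-Y_s\le Z_{s-1},\qquad Z_m-Z_{m-1}\le(d\beta-1)\beta^{|D_m|},\qquad Z_0,Z_1\le2d\beta^2 .
\]
All of these remain true with $d=2$, so the rest of the proof applies unchanged.
\end{proof}

\bigskip
\begin{center}{\bf References}\end{center}
\begingroup
\small
\setlength{\parindent}{-25pt}\setlength{\leftskip}{25pt}\setlength{\parskip}{3pt}

Aldous, D. and Shields, P. (1988). A diffusion limit for a class of randomly-growing binary trees. {\it Probab. Theory Related Fields} {\bf 79}, 509--542.

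Anscombe, F.J. (1952). Large-sample theory of sequential estimation. {\it Proc. Cambridge Philos. Soc.} {\bf 48}, 600--607.

Athreya, K.B. (1985). Discounted branching random walks. {\it Adv. Appl. Probab.} {\bf 17}, 53--66.

Athreya, K.B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. {\it Trans. Amer. Math. Soc.} {\bf 245}, 493--501.

Barlow, M.T., Pemantle, R. and Perkins, E.A. (1997). Diffusion-limited aggregation on a tree. {\it Probab. Theory Related Fields} {\bf 107}, 1--60. arXiv:math/0404089.

Comets, F. and Zeitouni, O. (2004). A law of large numbers for random walks in random mixing environments. {\it Ann. Probab.} {\bf 32}, 880--914.

Dascaliuc, R., Pham, T.N., Thomann, E. and Waymire, E.C. (2024). Transformation of stochastic recursions and critical phenomena in the analysis of the Athreya--Aldous--Shields cascade and related mean flow equations. arXiv:2411.00629.

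Dascaliuc, R., Thomann, E.A. and Waymire, E.C. (2019). Stochastic explosion and non-uniqueness for $\alpha$-Riccati equation. {\it J. Math. Anal. Appl.} {\bf 476}, 53--85. Errata, with T.N. Pham: arXiv:2303.05482.

Devroye, L. (1986). A note on the height of binary search trees. {\it J. ACM} {\bf 33}, 489--498.

Kesten, H. (1977). A renewal theorem for random walk in a random environment. {\it Proc. Sympos. Pure Math.} {\bf 31}, 67--77.

Leckey, K., Mitsche, D. and Wormald, N. (2020). The height of depth-weighted random recursive trees. {\it Random Structures Algorithms} {\bf 56}, 851--866.

Lichev, L., Linker, A., Lodewijks, B. and Mitsche, D. (2026). On the depth of depth-weighted trees. arXiv:2602.15709.

McKean, H.P. (1975). Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. {\it Comm. Pure Appl. Math.} {\bf 28}, 323--331.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. {\it Z. Wahrsch. Verw. Gebiete} {\bf 43}, 309--318.

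Pittel, B. (1984). On growing random binary trees. {\it J. Math. Anal. Appl.} {\bf 103}, 461--480.

R\'enyi, A. (1957). On the asymptotic distribution of the sum of a random number of independent random variables. {\it Acta Math. Acad. Sci. Hungar.} {\bf 8}, 193--199.

Sznitman, A.-S. and Zerner, M. (1999). A law of large numbers for random walks in random environment. {\it Ann. Probab.} {\bf 27}, 1851--1869.

Vannimenus, J., Nickel, B. and Hakim, V. (1984). Models of cluster growth on the Cayley tree. {\it Phys. Rev. B} {\bf 30}, 391--399.

Witten, T.A. and Sander, L.M. (1981). Diffusion-limited aggregation, a kinetic critical phenomenon. {\it Phys. Rev. Lett.} {\bf 47}, 1400--1403.

\endgroup
\end{document}
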